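\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Fin}{Fin}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\TS}{TS}
\DeclareMathOperator{\Fl}{Fl}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\nf}{\mathcal{C}^{\rm nf}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\et}{\textnormal{\'et}}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{theorem-nonumber}{Theorem}
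\newtheorem*{corollary-nonumber}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\begin{document}

\title[Homotopy Group Schemes of Hilbert Schemes]{Fundamental Group Schemes of Hilbert Schemes of Points in Families, and Their Higher Analogues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14C05, 14F35, 14J60, 14L15}
\keywords{$S$-fundamental group scheme, Hilbert scheme, numerically flat bundle, Picard scheme, affine stack.}

\begin{abstract}
Let $X$ be a pointed family of smooth projective surfaces over an arbitrary noetherian scheme, and let $n\geq 2$. We show that the numerically flat bundles on the relative Hilbert scheme of $n$ points form a tensor category equivalent to that of finite flat sheaves on $\Pic^\tau_X$. Over a field of any characteristic, this says that the $S$-fundamental group scheme of the Hilbert scheme is the abelianization of that of $X$. Over an algebraically closed field we also find the higher homotopy group schemes of the Hilbert scheme in the stable range, and we determine this range exactly for every surface and every $n$.
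\end{abstract}

\maketitle

\section{Introduction}
Let $Y$ be a smooth projective variety over a field, with a rational point $y$. Nori \cite{No} attached to $(Y,y)$ a group scheme $\pi^N(Y,y)$ which classifies pointed torsors under finite group schemes. It is a quotient of the $S$-fundamental group scheme $\pi^S(Y,y)$ of \cite{BPS, La1}, whose representations are the numerically flat bundles on $Y$. The theory has been extended in two directions. Gasbarri defined Nori's group scheme over a Dedekind base \cite{Ga, AEG}. Mondal and Reinecke \cite{MR}, building on work of To\"en \cite{To}, defined higher homotopy group schemes, the first of which is the largest unipotent quotient $\pi^U(Y,y)$ of $\pi^S(Y,y)$.

Let $X$ be a smooth projective surface over an algebraically closed field $k$, and let $n\geq2$. The fundamental group of the Hilbert scheme $\Hilb^n_X$ is the abelianization of that of $X$. This is due to Beauville \cite{Be} for the topological fundamental group, to Biswas and Hogadi \cite{BH} for the \'etale one, and to Paul and Sebastian \cite{PS1} for $\pi^S$ and $\pi^N$ when ${\rm char}(k)>3$. There are related results for symmetric powers and Quot schemes of curves \cite{PS2, GS}, for generalized Kummer varieties \cite{Ras} and for stratified bundles \cite{Ch}. All of them concern the first homotopy group of a variety over an algebraically closed field. In this article we extend the theorem of \cite{PS1} to families over an arbitrary noetherian base, and to higher homotopy group schemes.

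Let $T$ be a noetherian scheme. Let $X\to T$ be smooth and projective, with geometrically connected fibers and with a section $x$. Put $P=\Pic^\tau_{X/T}$ and $H=\Hilb^n_{X/T}$. Let $\mc P$ be the Poincar\'e bundle on $X\times_TP$, trivialized along $x$. Its norm along the universal subscheme is a line bundle $\Nm(\mc P)$ on $H\times_TP$. For a coherent sheaf $M$ on $P$ whose support is finite over $T$, put
$$\Phi_n(M)={\rm pr}_{H*}\big(\Nm(\mc P)\otimes {\rm pr}_P^*M\big).$$
Let $\Fin(P/T)$ be the category of such sheaves which are flat over $T$, with convolution as tensor product. Over a field it is the category of representations of $\pi^S(X,x)_{\rm ab}$ (Lemma \ref{abelian}). Let $\nf(H/T)$ be the category of vector bundles on $H$ which are numerically flat on all geometric fibers. Our main result is the following.

\begin{theorem-nonumber}[Theorem \ref{main}]
Let $T$ be any noetherian scheme, let $X\to T$ be as above with fibers of dimension $2$, and let $n\geq2$. Then
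$$\Phi_n:\Fin(P/T)\longrightarrow \nf(\Hilb^n_{X/T}/T)$$
is an equivalence of tensor categories, compatible with base change.
\end{theorem-nonumber}

The base may be non-reduced or of mixed characteristic, and $P$ need not be flat over it. The section can be dispensed with by using twisted sheaves; see \S\ref{iso}. The theorem identifies the moduli stack of numerically flat bundles of rank $r$ on $H$ with the stack of sheaves of length $r$ on $P$. For $r=1$ over a field, this goes back to Fogarty \cite{Fo2}. In terms of group schemes we obtain the following.

\begin{corollary-nonumber}[Corollary \ref{groups}]
Let $h\in H(T)$. If $T$ is the spectrum of an arbitrary field, then
$$\pi^?(X,x)_{\rm ab}\cong\pi^?(\Hilb^n_X,h)\qquad\text{for } ?=S,N,U,\et.$$
If $T$ is a connected Dedekind scheme, the same holds over $T$ for $?=N$.
\end{corollary-nonumber}

Now let $T=\Spec k$, with $k$ algebraically closed. For $?=S,N,U$ and $i\geq2$, let $\pi_i^?$ be the $i$-th homotopy group scheme, in the sense of \cite{MR}, of the universal $\pi^?$-torsor (Definition \ref{higher}). Let $\mathbf B_X$ be the commutative unipotent group scheme with Dieudonn\'e module $\varinjlim_r H^2(X,W_r\cO_X)$; in characteristic $0$ let it be the vector group dual to $H^2(X,\cO_X)$. It is Cartier dual to the formal Brauer group of $X$ whenever the latter is pro-representable. For $L\in P(k)$ put $q_L=\dim H^1(X,L\otimes\mc I_x)$, where $\mc I_x$ is the ideal sheaf of $x$, and
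$$c_L=\begin{cases} n&\text{if } q_L>n,\\ 2n+1-q_L&\text{if } q_L\leq n \text{ and } H^2(X,L)\neq0,\\ \infty&\text{if } q_L\leq n \text{ and } H^2(X,L)=0.\end{cases}$$
Let $\Lambda^S=P(k)$, let $\Lambda^N$ be its torsion subgroup, and let $\Lambda^U=\{\cO_X\}$. Put $c^?=\min\{c_L:L\in\Lambda^?\}$. Note that $c^?\geq n$.

\begin{theorem-nonumber}[Theorem \ref{main-higher}]
Let $n\geq2$ and $?=S,N,U$.
\begin{enumerate}
\item There is a faithfully flat homomorphism $\pi_2^?(\Hilb^n_X)\to\mathbf B_X$. It is an isomorphism if and only if $c^?>2$, and in particular whenever $n\geq3$.
\item We have $\pi_i^?(\Hilb^n_X)=0$ for $2<i<c^?$. If $2<c^?<\infty$, then $\pi_i^?(\Hilb^n_X)\neq0$ for $i=c^?$.
\end{enumerate}
\end{theorem-nonumber}

This is an analogue of the theorem of Dold and Thom \cite{DT}. The group schemes $\pi^?(X,x)_{\rm ab},\mathbf B_X,0,0,\ldots$ play the role of the homology of $X$, and $c^?$ is the first degree in which the homotopy of $\Hilb^n_X$ differs from it. The interpretation of the duals of the Artin--Mazur formal groups \cite{AM} as homology is due to \cite{MR, MMY}. We do not compute the homotopy group schemes in degrees $\geq c^?$.

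The article is arranged as follows. Section 2 contains the definitions and some general lemmas. In \S3 we compute the cohomology of the line bundles $\Nm(L)$. In \S4 we prove the first theorem, and in \S5 the second.

Let us comment on the method. Over an algebraically closed field we follow \cite{PS1} in moving bundles to $X^n$ and applying Langer's criterion there. A blow-up replaces the local computation of \cite{PS1}, and norms replace averaging, so the characteristic plays no role. The main difficulty is the passage to families. Commutativity cannot be tested on fibers, since a commutative finite group scheme may have non-commutative infinitesimal deformations. We first show that the result for the fibers suffices when $P$ is flat. We then treat a non-flat $P$ by restricting to the symmetric power of an ample curve in $X$, whose Jacobian is flat.

\section{Fundamental Group Schemes}
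Throughout, $k$ denotes an algebraically closed field of arbitrary characteristic.

\subsection{$S$-fundamental group scheme}
A vector bundle on a projective $k$-variety is {\it numerically flat} if its pullback to every smooth projective curve is semistable of degree $0$. Such bundles are closed under extensions. Let $Y$ be smooth, projective and geometrically connected over a field $K$, and let $y\in Y(K)$. The fiber at $y$ makes $\nf(Y)=\nf(Y/K)$ a neutral Tannakian category (see \cite{La1}; kernels and cokernels may be examined over $\overline K$). Its Tannaka dual is $\pi^S(Y,y)$. The largest profinite, unipotent and pro-\'etale quotients of $\pi^S(Y,y)$ are $\pi^N(Y,y)$, $\pi^U(Y,y)$ and $\pi^{\et}(Y,y)$.

\begin{theorem}[{\cite[Theorems 2.2 and 4.1]{La2}}]\label{langer}
Let $Y$ and $Y'$ be pointed smooth projective $k$-varieties. Let $d=\dim Y$ and let $\Theta$ be an ample divisor on $Y$.
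\begin{enumerate}
\item A coherent sheaf $E$ on $Y$ is a numerically flat bundle if and only if it is reflexive and strongly $\Theta$-semistable, and ${\rm ch}_1(E)\Theta^{d-1}={\rm ch}_2(E)\Theta^{d-2}=0$.
\item The natural map $\pi^S(Y\times Y')\to\pi^S(Y)\times\pi^S(Y')$ is an isomorphism.
\end{enumerate}
\end{theorem}

\subsection{The abelian part}\label{setup}
Let $X\to T$, $x$, $P$, $H$ and $\Phi_n$ be as in the introduction, with fibers of $X\to T$ of dimension $1$ or $2$. Then $P$ is projective over $T$ \cite[\S8.4]{BLR}, and $H$ is smooth and projective over $T$ with geometrically connected fibers \cite{Fo1}.

Suppose that $T=\Spec A$. Let $R$ be a finite $A$-algebra, and let $u:\Spec R\to P$ classify a line bundle $\mc L$ on $X_R$, trivialized along $x$. For every finite $R$-module $M$ we have
\begin{equation}\label{formula}
\Phi_n(u_*M)=\Nm(\mc L)\otimes_RM.
\end{equation}
The line bundle $\Nm(\mc L)$ on $H_R$ is trivial locally over $H$. Hence, for any $T$, the functor $\Phi_n$ is exact, commutes with base change, and takes $T$-flat sheaves to vector bundles. On a geometric fiber these bundles are successive extensions of numerically trivial line bundles $\Nm(L)$, so they lie in $\nf(H/T)$. Since $\mc P$ and the norm are multiplicative, $\Phi_n$ is a tensor functor.

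\begin{lemma}\label{devissage}
Let $\rho:\mc A\to\mc B$ be an exact functor of abelian categories, where all objects of $\mc A$ have finite length. Assume that $\rho$ is bijective on $\Hom(N,N')$ and injective on $\Ext^1(N,N')$ for all simple objects $N,N'$. Then $\rho$ is fully faithful. If moreover $\rho$ preserves simple objects, then every subobject of $\rho(E)$ is the image of a subobject of $E$.
\end{lemma}

\begin{proof}
By the five lemma and induction on lengths, the two assumptions hold for all pairs of objects. If $\rho$ preserves simple objects, a maximal proper subobject of $\rho(E)$ is the kernel of a map $\rho(E)\to\rho(N)$ with $N$ simple. This map comes from $\mc A$, and we conclude by induction on the length of $E$.
\end{proof}

The next lemma is a form of Cartier duality; compare \cite[\S5]{La2}, and \cite{Mu} for abelian varieties. Note that $\Hilb^1_X=X$.

\begin{lemma}\label{abelian}
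Let $T=\Spec K$ for a field $K$, and put $\pi=\pi^S(X,x)$. Then $\Phi_1$ is an equivalence from $\Fin(P/K)$ onto the full subcategory $\Rep(\pi_{\rm ab})$ of $\nf(X)$.
\end{lemma}

\begin{proof}
Full faithfulness can be checked over $\overline K$, where we use Lemma \ref{devissage}. The skyscraper sheaves go to pairwise non-isomorphic numerically trivial line bundles. A non-split extension of two skyscraper sheaves is the structure sheaf of a nonzero tangent vector to $P$. It goes to a nontrivial first order deformation of a line bundle, which is a non-split extension. So $\Phi_1$ is fully faithful.

In \eqref{formula}, the action of $\pi$ on $x^*\mc L=R$ is $R$-linear. So $\pi$ acts on $x^*\mc L$, and hence on $x^*\Phi_1(u_*M)$, through the commutative group scheme $R^\times$ of units of $R$.

Conversely, let $M$ be a representation of $\pi_{\rm ab}$. Let $R$ be the image in ${\rm End}_K(M)$ of the commutative algebra dual to $K[\pi_{\rm ab}]$. Then $\pi$ acts on $M$ through $R^\times$. The action of $\pi$ on $R$ by multiplication defines a numerically flat bundle $\mc L$ with an action of $R$. On the universal $\pi$-torsor it becomes $\cO\otimes R$. Thus $\mc L$ is a line bundle on $X_R$, and it is classified by some $u:\Spec R\to P$. The bundle attached to $M$ is $\mc L\otimes_RM=\Phi_1(u_*M)$.
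\end{proof}

\subsection{Higher homotopy group schemes}
This subsection is needed only in \S5. A {\it stack} is an fpqc hypersheaf of spaces on affine $k$-schemes, as in \cite{To}. We write $|Y_\bullet|$ for the geometric realization of a simplicial scheme. Unipotent group schemes are affine, but not necessarily of finite type. We use the following facts from \cite[\S\S2.2--2.4]{To}; see also \cite[\S2.1]{MR}.
\begin{enumerate}
\item[(A1)] Affine stacks are stable under fiber products, and each is the realization of a simplicial affine scheme. A morphism of affine stacks which is bijective on $H^*(-,\cO)$ is an equivalence.
\item[(A2)] Let $Y$ be the realization of a simplicial affine scheme, for example a quasi-compact separated scheme. There is a universal morphism $Y\to\UU(Y)$ to an affine stack, and it is bijective on $H^*(-,\cO)$.
\item[(A3)] A pointed stack $Y$ is affine with $H^0(Y,\cO)=k$ if and only if it is connected and all the sheaves $\pi_i(Y)$, $i\geq 1$, are unipotent group schemes.
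\end{enumerate}
Let $Y$ be as in (A3), and suppose that $\pi_j(Y)=0$ for $j<i$. Cohomology is represented by the stacks $K(\mathbb G_a,j)$, so $H^j(Y,\cO)=0$ for $0<j<i$ and $H^i(Y,\cO)=\Hom(\pi_i(Y),\mathbb G_a)$. A nontrivial unipotent group scheme has a nonzero homomorphism to $\mathbb G_a$. Hence the homotopy and the reduced cohomology of $Y$ begin in the same degree. We refer to this as the Hurewicz theorem.

\begin{definition}\label{higher}
Let $(Y,y)$ be a pointed smooth projective $k$-variety and let $?=S,N,U$. Let $Y^?\to Y$ be the universal pointed $\pi^?(Y,y)$-torsor. For $i\geq2$ put $\pi_i^?(Y,y)=\pi_i(\UU(Y^?))$.
\end{definition}

Since $H^0(Y^?,\cO)=k$, these are unipotent group schemes. By the next lemma, $\pi_i^U(Y,y)$ is the group scheme $\pi_i(\UU(Y))$ of \cite{MR}.

\begin{lemma}\label{torsor}
Let $Y'\to Y$ be a pointed torsor under a unipotent group scheme $N$, with $Y$ quasi-compact and separated. Then $\pi_i(\UU(Y'))\cong\pi_i(\UU(Y))$ for $i\geq2$.
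\end{lemma}

\begin{proof}
The stack $BN$ is affine by (A3), so $Y\to BN$ factors through $\UU(Y)$. The fiber $Z'$ of $\UU(Y)\to BN$ is affine. A representation of $N$ gives a quasi-coherent sheaf $\mc V$ on $BN$ and a map $H^*(\UU(Y),\mc V)\to H^*(Y,\mc V)$. This map is bijective for the trivial representation, and hence for all finite dimensional ones. Both sides are computed on simplicial affine schemes, so they commute with filtered colimits. Taking the regular representation, we get $H^*(Z',\cO)\cong H^*(Y',\cO)$. Thus $Z'\simeq\UU(Y')$, and the long exact homotopy sequence gives the result.
\end{proof}

\begin{lemma}\label{whitehead}
Let $f:Y\to Z$ be a pointed morphism of connected affine stacks, with fiber $\mathfrak F$. Let $c\leq\infty$ be the least degree in which the cone of $R\Gamma(Z,\cO)\to R\Gamma(Y,\cO)$ has cohomology. Assume that $c\geq1$. Then $\mathfrak F$ is connected and $\pi_i(\mathfrak F)=0$ for $i<c$. If $c<\infty$, then $\pi_c(\mathfrak F)\neq0$.
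\end{lemma}

\begin{proof}
The cone is $R\Gamma(Z,Q)$, where $Q$ is the cone of $\cO_Z\to Rf_*\cO_Y$ on the big site of $Z$. By (A1), $\mathfrak F$ is affine and $H^j(\mathfrak F\times\Spec R,\cO)=H^j(\mathfrak F,\cO)\otimes R$ for all $k$-algebras $R$. As $Z$ is connected, a sheaf on $Z$ is a sheaf on the base point with an action of $\pi_1(Z)$. So $\mc H^j(Q)$ is given by a representation of $\pi_1(Z)$ on the reduced cohomology $\widetilde H^j(\mathfrak F,\cO)$, and its global sections are the invariants. A nonzero representation of a unipotent group scheme has nonzero invariants. By the hypercohomology spectral sequence, $c$ is therefore the least $j$ with $\widetilde H^j(\mathfrak F,\cO)\neq0$. Now apply (A3) and the Hurewicz theorem.
\end{proof}

\section{Hilbert-Chow Morphism}
In this section $X$ is a smooth projective surface over $k$ and $H=\Hilb^n_X$, with $n\geq2$. Let $\varphi:H\to S^n(X)$ be the Hilbert-Chow morphism and $\psi:X^n\to S^n(X)$ the quotient map.

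\subsection{A large open subset}\label{open}
Let $\Delta_{ij}\subset X^n$ be the diagonals, and let $\Omega\subset X^n$ be the open set of points lying on at most one of them. Its complement has codimension at least $4$. The fiber of $\varphi$ over a cycle supported on $r$ points has dimension $n-r$ (see \cite[p.~667]{Fo2} and \cite{Pr}). So the complement of $V=\varphi^{-1}(\psi(\Omega))$ in $H$ has codimension at least $2$.

Let $b:\widetilde\Omega\to\Omega$ be the blow-up of the disjoint smooth subvarieties $\Delta_{ij}\cap\Omega$, with exceptional divisor $D=\sum D_{ij}$. The usual morphism from the blow-up of the diagonal of $X^2$ to $\Hilb^2_X$ gives an $S_n$-invariant morphism
$$q:\widetilde\Omega\longrightarrow V,\qquad \varphi\circ q=\psi\circ b.$$
A point of $D$ is an $n$-tuple together with a tangent direction at its double point, and $q$ sends it to the corresponding subscheme. So $q$ is proper and surjective with finite fibers. Since $V$ is normal, $V=\widetilde\Omega/S_n$. The transposition $(ij)$ acts on the normal bundle of $\Delta_{ij}$ by $-1$, so it fixes $D_{ij}$ pointwise.

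\subsection{Higher direct images}
For $p>2$ the following lemma is due to Kumar and Thomsen \cite{KT}.

\begin{lemma}\label{split}
If ${\rm char}(k)=p>0$ and $U\subset X$ is an affine open subset, then $\Hilb^n_U$ is Frobenius split.
\end{lemma}

\begin{proof}
On a smooth variety, linear maps ${\rm Fr}_*\cO\to\cO$ correspond to sections of $\omega^{1-p}$, compatibly with \'etale pullback \cite[\S1.3]{BK}. The smooth affine variety $U$ has a splitting. Its $n$-th tensor power is an $S_n$-invariant splitting of $U^n$, given by a section $s$ of $\omega^{1-p}$. It descends to a splitting $t$ of the locus of reduced subschemes in $\Hilb^n_U$. It suffices to show that the section $t$ has no poles on $V\cap\Hilb^n_U$.

The map $q$ is not \'etale at any point of $D_{ij}$, for otherwise $(ij)$ would be the identity near that point. Therefore $q^*\omega_V\subset\omega_{\widetilde\Omega}(-D)=b^*\omega_\Omega$, and so $b^*\omega_\Omega^{1-p}\subset q^*\omega_V^{1-p}$. Thus $q^*t=b^*s$ is regular, and hence so is $t$.
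\end{proof}

Call a proper scheme $Y$ over an algebraically closed field of characteristic $p$ {\it acyclic} if $R\Gamma_{\et}(Y,\mathbb F_p)=\mathbb F_p$. This depends only on $Y_{\rm red}$, and projective spaces are acyclic. If a morphism of proper schemes has acyclic closed fibers, then by proper base change its source is acyclic if and only if its target is.

\begin{lemma}\label{acyclic}
If ${\rm char}(k)=p>0$, the geometric fibers of $\varphi$ are acyclic.
\end{lemma}

\begin{proof}
After extending $k$, consider the fiber $Y$ over $z_1+\cdots+z_n$, where $z_j\in X(k)$. For a coherent sheaf $\mc F$ on $X$, let $\Fl(\mc F)$ parametrize the chains $\mc F=\mc F_0\supset\cdots\supset\mc F_n$ with $\mc F_{j-1}/\mc F_j\cong k(z_j)$. It is built as a tower of $n$ projectivizations of coherent sheaves, and the closed fibers at stage $j$ are the projective spaces $\mathbb P(\mc F_{j-1}\otimes k(z_j))$. These are nonempty if $\mc F=\cO_X$, and also if $\mc F=\cO_\xi$ with $\xi\in Y(k)$. In both cases $\Fl(\mc F)$ is therefore acyclic. Taking the last term of a chain gives a morphism $\Fl(\cO_X)_{\rm red}\to Y$, whose fiber over $\xi$ is $\Fl(\cO_\xi)$ up to nilpotents. So $Y$ is acyclic.
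\end{proof}

\begin{proposition}\label{rational}
We have $R\varphi_*\cO_H=\cO_{S^n(X)}$.
\end{proposition}

\begin{proof}
Since $S^n(X)$ is normal and $\varphi$ is birational, $\varphi_*\cO_H=\cO_{S^n(X)}$. In characteristic $0$ quotient singularities are rational, so assume that ${\rm char}(k)=p>0$. Suppose that $R^i\varphi_*\cO_H\neq0$ for some $i>0$. Let $\eta$ be a generic point of its support and let $M$ be its stalk at $\eta$. By Lemma \ref{split}, Frobenius acts injectively on $M$.

Let $H_t$ be the base change of $H$ to $\cO_\eta/\m_\eta^t$. As $M$ has finite length, the theorem on formal functions shows that $M$ embeds in $H^i(H_t,\cO)$ for some $t$. By Lemma \ref{acyclic} and the Artin--Schreier sequence, Frobenius has no nonzero fixed vector in $H^i(H_{\overline\eta},\cO)$. So it is nilpotent on this space, and on its subgroup $H^i(H_1,\cO)$. A power of the Frobenius of $H_t$ factors through $H_1$. Hence Frobenius is nilpotent on $H^i(H_t,\cO)$, and so on $M$. This is a contradiction.
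\end{proof}

\subsection{Cohomology of norm line bundles}\label{cech}
Let $R$ be a finite $k$-algebra and $\mc L$ a line bundle on $X_R$. Any $n$ points of $X$ lie in an affine open set $U$ over which $\mc L$ has a generator $s$. Then $s^{\boxtimes n}$ is an invariant generator of $\mc L^{\boxtimes n}$ over $U^n$, where tensor products are taken over $R$. The resulting transition functions $g^{\boxtimes n}$ are invariant. They define a line bundle $\mc L^{(n)}$ on $S^n(X)_R$, and
\begin{equation}\label{norm}
\psi^*\mc L^{(n)}=\mc L^{\boxtimes n},\qquad \varphi^*\mc L^{(n)}=\Nm(\mc L).
\end{equation}
The second equality holds because $\varphi^*(g^{\boxtimes n})$ and $\Nm(g)$ agree on the dense open set of reduced subschemes.

Fix a finite affine open cover $\{X_\alpha\}$ of $X$ such that any $n$ points lie in a single $X_\alpha$. Let $U_\bullet$ be the \v Cech nerve of $\coprod X_\alpha\to X$. We point it by a lift of $x$ to $U_0$. For a line bundle $L$ on $X$, let $C^\bullet(L)=H^0(U_\bullet,L)$. The base point gives a decomposition $C^\bullet(\cO_X)=k\oplus I^\bullet$, where $H^0(I^\bullet)=0$ and $H^i(I^\bullet)=H^i(X,\cO_X)$ for $i>0$.

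For a vector space $M$ put $\TS^j(M)=(M^{\otimes j})^{S_j}$. We have
\begin{equation}\label{exp}
\TS^j(M\oplus M')=\bigoplus_{a+a'=j}\TS^a(M)\otimes\TS^{a'}(M').
\end{equation}
We apply $\TS^j$ termwise to cosimplicial vector spaces.

\begin{lemma}\label{decalage}
Let $C^\bullet$ be a cosimplicial vector space whose cohomology is finite dimensional and lies in degrees $1$ and $2$. Then
$$H^i(\TS^jC^\bullet)\cong\bigoplus_{a+a'=j,\ a+2a'=i}\textstyle\bigwedge^aH^1(C^\bullet)\otimes\Sym^{a'}H^2(C^\bullet).$$
\end{lemma}

\begin{proof}
By the Dold--Kan correspondence, $C^\bullet$ is cosimplicially homotopy equivalent to the dual of $K(M_1,1)\oplus K(M_2,2)$, where $M_i=H^i(C^\bullet)^\vee$. Any functor preserves cosimplicial homotopies, and $\TS^j$ is dual to $\Sym^j$ on finite dimensional spaces. By d\'ecalage \cite[I, 4.3.2.1], the only homotopy group of $\Sym^aK(M_1,1)$ is $\bigwedge^aM_1$, in degree $a$. Likewise the only homotopy group of $\Sym^{a'}K(M_2,2)$ is $\TS^{a'}(M_2)$, in degree $2a'$. Now use \eqref{exp} and the Eilenberg--Zilber theorem.
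\end{proof}

For the symmetric power, the first formula below is Deligne's symmetric K\"unneth formula \cite[\S5.5]{De}.

\begin{proposition}\label{kunneth}
For a line bundle $L$ on $X$ we have $R\Gamma(H,\Nm(L))\cong\TS^nC^\bullet(L)$. In particular,
$$R\Gamma(H,\cO_H)\cong\bigoplus_{j=0}^n\TS^jI^\bullet.$$
The trace map $H^i(X,\cO_X)\to H^i(H,\cO_H)$ along the universal subscheme is bijective for $i=1$ and injective for $i=2$.
\end{proposition}

\begin{proof}
By Proposition \ref{rational} and \eqref{norm}, we have to compute the cohomology of $L^{(n)}$. The affine open sets $S^n(X_\alpha)$ cover $S^n(X)$. The augmented simplicial scheme $U_\bullet\to X$ has an extra degeneracy over $X_\alpha$. By functoriality, $S^n(U_\bullet)\to S^n(X)$ has one over $S^n(X_\alpha)$. So the cohomology of any quasi-coherent sheaf on $S^n(X)$ is computed by its sections over the affine schemes $S^n(U_m)$. For $L^{(n)}$ these sections form $\TS^nC^m(L)$. This proves the first formula, and \eqref{exp} gives the second.

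On \v Cech cochains the trace sends a function $g$ to $g(z_1)+\cdots+g(z_n)$. In positive degrees it is therefore the inclusion of the summand $j=1$. The summands with $j\geq2$ have no $H^1$, by Lemma \ref{decalage}.
\end{proof}

\section{Equivalence of Tensor Categories}
We return to the setting of \S\ref{setup}. We fix $n\geq2$ and write $\Phi=\Phi_n$. Fibers of dimension $1$ are allowed because the proof for surfaces uses curves.

\subsection{Algebraically closed base field}

\begin{proposition}\label{field}
If $T=\Spec k$, then $\Phi:\Fin(P/k)\to\nf(H)$ is an equivalence.
\end{proposition}

\begin{proof}
Let $\mc E$ be the category of $S_n$-linearized numerically flat bundles on $X^n$ for which $S_n$ acts trivially on the fiber at $\mathbf x=(x,\ldots,x)$. Put $\pi=\pi^S(X,x)$. We construct fully faithful functors
$$\nf(H)\stackrel{\mathscr G}{\longrightarrow}\mc E\stackrel{\mathscr R}{\longrightarrow}\Rep(\pi_{\rm ab}).$$

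Let $\mathscr R$ be restriction to $X\times\{x\}^{n-1}$. By Theorem \ref{langer}(2), an object of $\mc E$ gives a representation $\rho$ of $\pi^n$ on its fiber at $\mathbf x$. The linearization is the identity on this fiber, so $\rho$ is invariant under permutation of the factors. Hence $\rho(g_1,\ldots,g_n)=\rho_1(g_1)\cdots\rho_1(g_n)$ for one representation $\rho_1$ of $\pi$. The first two factors of $\pi^n$ commute, so $\rho_1$ factors through $\pi_{\rm ab}$. A linear map compatible with the representations $\rho_1$ is compatible with the representations $\rho$, so it defines a map of bundles. This map is equivariant, because a map of numerically flat bundles is determined by its value at $\mathbf x$. Thus $\mathscr R$ is fully faithful.

If $X$ is a curve, then $H=X^n/S_n$ and we take $\mathscr G=\psi^*$. Let $X$ be a surface, and use the notation of \S\ref{open}. For $E\in\nf(H)$, the bundle $q^*E$ is trivial on every fiber $\mathbb P^1$ of $b$. The conormal bundle of such a fiber is $\cO(1)\oplus\cO^{\oplus(2n-2)}$, and its symmetric powers have no $H^1$. By the theorem on formal functions, a trivialization on the fiber extends to a neighborhood. So $E^\circ=b_*q^*E$ is a linearized vector bundle on $\Omega$, and $b^*E^\circ=q^*E$.

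A morphism from a smooth projective curve to $\Omega$ lifts to $\widetilde\Omega$ after a finite cover. So $E^\circ$ is semistable of degree $0$ on every such curve. Let $\mathscr G(E)$ be the reflexive extension of $E^\circ$ to $X^n$. General complete intersection curves and surfaces in $X^n$ lie in $\Omega$. Restriction to the curves shows that $\mathscr G(E)$ is strongly semistable of degree $0$. Its restriction to the surfaces is numerically flat, which gives the condition on ${\rm ch}_2$. By Theorem \ref{langer}(1), $\mathscr G(E)$ is a numerically flat bundle.

The transposition $(ij)$ acts trivially on $q^*E|_{D_{ij}}$. So it acts trivially on $\mathscr G(E)$ along $\Delta_{ij}\cap\Omega$, and by density along $\Delta_{ij}$. Thus $\mathscr G(E)\in\mc E$. The functor $\mathscr G$ is fully faithful, since
\begin{align*}
\Hom_H(E,E')=\Hom_V(E,E')&=\Hom_{\widetilde\Omega}(q^*E,q^*E')^{S_n}\\
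&=\Hom_{X^n}(\mathscr G(E),\mathscr G(E'))^{S_n}.
\end{align*}

Finally, \eqref{formula} and \eqref{norm} give $\mathscr G\Phi(u_*M)=\mc L^{\boxtimes n}\otimes_RM$. As $\mc L$ is trivialized along $x$, it follows that $\mathscr R\mathscr G\Phi\cong\Phi_1$. This is an equivalence onto $\Rep(\pi_{\rm ab})$ by Lemma \ref{abelian}. Since $\mathscr R\mathscr G$ is fully faithful, $\Phi$ is an equivalence.
\end{proof}

\subsection{An adjoint functor}
Let $T$ be arbitrary and let $E\in\nf(H/T)$. Apply \cite[7.7.6]{EGA} to the projection $H\times_TP\to P$ and the bundle ${\rm pr}_H^*E^\vee\otimes\Nm(\mc P)$. We obtain a coherent sheaf $\Psi(E)$ on $P$, whose formation commutes with base change, such that
$$\Hom_P(\Psi(E),M)=\Hom_{H\times_TP}({\rm pr}_H^*E,\Nm(\mc P)\otimes{\rm pr}_P^*M)$$
for all quasi-coherent $M$. If $M$ is coherent with support finite over $T$, the right hand side is $\Hom_H(E,\Phi(M))$.

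Let $L$ be a geometric point of $P$ over a geometric point $t$ of $T$. The fiber of $\Psi(E)$ at $L$ is dual to $\Hom(E_t,\Nm(L))$. By Proposition \ref{field}, this is nonzero for only finitely many $L$ over $t$. Since $P$ is proper, the support of $\Psi(E)$ is finite over $T$. We thus have adjunction maps
$$\eta_E:E\longrightarrow\Phi\Psi(E),\qquad \varepsilon_M:\Psi\Phi(M)\longrightarrow M$$
for $E\in\nf(H/T)$ and $M\in\Fin(P/T)$. They commute with base change, and they are isomorphisms on geometric fibers by Proposition \ref{field}.

\begin{lemma}\label{counit}
The map $\varepsilon_M$ is an isomorphism for every $M\in\Fin(P/T)$. Hence $\Phi$ is fully faithful on $\Fin(P/T)$. For $E\in\nf(H/T)$ the following are equivalent:
\begin{enumerate}
\item $E\cong\Phi(M)$ for some $M\in\Fin(P/T)$;
\item $\Psi(E)$ is flat over $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\varepsilon_M$ is surjective by Nakayama's lemma. Since $M$ is flat, the kernel vanishes on every fiber, so it is zero. This also shows that (1) implies (2). If (2) holds, then $\eta_E$ is a map of vector bundles which is an isomorphism on every fiber. So it is an isomorphism, and (1) holds.
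\end{proof}

\subsection{Artinian base}
In this subsection $T=\Spec A$, where $A$ is an artinian local ring with residue field $k$. A subscript $k$ denotes the closed fiber.

\begin{proposition}\label{flat}
If $P$ is flat over $A$, then $\Phi$ is an equivalence. In particular this holds when the fibers of $X$ are curves.
\end{proposition}

\begin{proof}
Let $E\in\nf(H/A)$, and let $R$ be the local ring of $P$ at a closed point $L$. There is a complex $K^0\to K^1\to\cdots$ of finite free $R$-modules such that $K^\bullet\otimes_RM$ computes the cohomology of $E^\vee\otimes\Nm(\mc P)\otimes_RM$ on $H_R$, for every $R$-module $M$. Let $K_\bullet$ be the dual complex. Then $H_0(K_\bullet)$ is the stalk $\Psi(E)_L$.

Let $\mc J$ be the injective hull of $k$ over $R\otimes_Ak$, and write it as a union of modules $M_j$ of finite length. Then
\begin{align*}
\Hom(H_1(K_\bullet\otimes_Ak),\mc J)=H^1(K^\bullet\otimes_R\mc J)&=\varinjlim\Ext^1_{H_k}(E_k,\Phi(M_j))\\
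&=\varinjlim\Ext^1_{P_k}(\Psi(E_k),M_j)=0.
\end{align*}
The third equality follows from Proposition \ref{field}, as both categories there are closed under extensions. The last holds because $\mc J$ is injective. Hence $H_1(K_\bullet\otimes_Ak)=0$. The terms of $K_\bullet$ are flat over $A$, so this group surjects onto ${\rm Tor}_1^A(\Psi(E)_L,k)$. Thus $\Psi(E)$ is flat, and Lemma \ref{counit} applies.
\end{proof}

From now on the fibers of $X$ are surfaces.

\begin{lemma}\label{rankone}
Let $R$ be a finite $A$-algebra. Every line bundle $F$ on $H_R$ with numerically trivial fibers is the norm of a line bundle on $X_R$ with numerically trivial fibers.
\end{lemma}

\begin{proof}
We may assume that $R$ is local, and we use induction on its length. The case $R=k$ is contained in Proposition \ref{field}. Otherwise let $R'$ be the quotient of $R$ by an ideal of length one. Norm and trace give a map from the exact sequence
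$$H^1(X_k,\cO)\longrightarrow\Pic(X_R)\longrightarrow\Pic(X_{R'})\longrightarrow H^2(X_k,\cO)$$
to the corresponding sequence for $H$. By induction $F_{R'}\cong\Nm(\mc L')$. The trace is injective on $H^2$ by Proposition \ref{kunneth}, so $\mc L'$ lifts to $X_R$. The trace is surjective on $H^1$, so the lift can be chosen to have norm $F$.
\end{proof}

\begin{proposition}\label{artin}
The functor $\Phi$ is an equivalence, whether or not $P$ is flat over $A$.
\end{proposition}

\begin{proof}
By Lemma \ref{counit} we only need essential surjectivity.

{\it Step 1: choice of a curve.} By Serre duality, and Serre vanishing applied to the family over $P_k$, for $m\gg0$ we have $H^1(X_k,L(-m))=0$ for all $L\in P(k)$. We may also assume that $\cO(m)$ is very ample and that $H^1(X_k,\cO(m))=0$. A smooth member of $|\cO_{X_k}(m)|$ then lifts to a curve $C\subset X$ which is smooth over $A$ and has connected closed fiber. Changing the section $x$ twists $\mc P$ by a line bundle from $P$, and this does not change the essential image of $\Phi$. So we may assume that $x\in C(A)$.

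Put $J=\Pic^\tau_{C/A}$ and $Y=\Hilb^n_{C/A}\subset H$, and let $\Phi_C$ be the functor attached to $C$. By the choice of $m$, the restriction map $P_k\to J_k$ is injective on points and on tangent vectors, so it is a closed immersion. Under the equivalences of Proposition \ref{field}, restriction from $H_k$ to $Y_k$ is direct image along this immersion. Hence $\nf(H_k)\to\nf(Y_k)$ is fully faithful.

{\it Step 2: restriction over $A$.} Let $\mc A(H)$ be the category of coherent sheaves on $H$ which have a finite filtration with quotients that are numerically trivial line bundles on $H_k$. A nonzero map between two such line bundles is an isomorphism. It follows that $\mc A(H)$ is closed under kernels, cokernels and extensions, and that its simple objects are these line bundles \cite[\S1.2]{Ri}. Filtering $A$ by ideals and using Proposition \ref{field}, we see that $\mc A(H)$ contains $\nf(H/A)$. Define $\mc A(Y)$ in the same way.

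As $H$ and $Y$ are flat over $A$, vector bundles on $H_k$ are Tor-independent of $\cO_Y$. So restriction is an exact functor $\rho:\mc A(H)\to\mc A(Y)$. It preserves simple objects, and it is bijective on maps between them by Step 1. Let
$$0\longrightarrow N'\longrightarrow F\longrightarrow N\longrightarrow0$$
be an extension of simple objects which splits on $Y$. Multiplication by $a\in\m_A$ on $F$ factors through a map $N\to N'$. This map vanishes on $Y$, so it is zero. Hence $F$ is a numerically flat bundle on $H_k$, and the extension splits by Step 1. By Lemma \ref{devissage}, $\rho$ is fully faithful and its essential image is closed under subobjects.

{\it Step 3: construction of a line bundle.} Let $E\in\nf(H/A)$. By Proposition \ref{flat}, $\rho(E)\cong\Phi_C(M)$ for some $M\in\Fin(J/A)$. Let $\Spec R\subset J$ be the schematic support of $M$. Then $R$ is a submodule of $M^{\oplus r}$ for some $r$, so $\Phi_C(R)$ is a subobject of $\rho(E^{\oplus r})$. By Step 2 there is an $F\in\mc A(H)$ with $\rho(F)\cong\Phi_C(R)$, and the action of $R$ lifts to $F$.

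For a finite $R$-module $N$, the sheaf $F\otimes_RN$ is the cokernel of a map between sums of copies of $F$. So it lies in $\mc A(H)$, and
$$\rho(F\otimes_RN)\cong\Phi_C(N).$$
The functor $\Phi_C$ is exact, and $\rho$ is exact and faithful. Hence $N\mapsto F\otimes_RN$ is exact, that is, $F$ is flat over $R$. If $N$ is simple, then $F\otimes_RN$ is simple, so it is a numerically trivial line bundle on $H_k$. Therefore $F$ is a line bundle on $H_R$ with numerically trivial fibers. Taking $N=M$ and using that $\rho$ is fully faithful, we get $E\cong F\otimes_RM$.

By Lemma \ref{rankone}, $F\cong\Nm(\mc L)$ for a line bundle $\mc L$ classified by some $u:\Spec R\to P$. By \eqref{formula}, $E\cong\Phi(u_*M)$, and $u_*M$ is flat over $A$.
\end{proof}

\subsection{Isomorphism of group schemes}\label{iso}

\begin{theorem}\label{main}
Let $T$ be a noetherian scheme. Let $X\to T$ be smooth and projective, with geometrically connected fibers of dimension $2$ and with a section. For $n\geq2$, the functor
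$$\Phi_n:\Fin(P/T)\longrightarrow\nf(\Hilb^n_{X/T}/T)$$
is an equivalence of tensor categories, compatible with base change.
\end{theorem}

\begin{proof}
By Lemma \ref{counit} it remains to show that $\Psi(E)$ is flat over $T$ for every $E\in\nf(H/T)$. The formation of $\Psi(E)$ commutes with base change. By the local criterion of flatness we may therefore assume that $T$ is artinian and local. An artinian local ring has a faithfully flat artinian local extension with algebraically closed residue field \cite[Chapter 0, 10.3.1]{EGA}. Over such a ring $\Psi(E)$ is flat, by Proposition \ref{artin} and Lemma \ref{counit}.
\end{proof}

The section serves only to normalize $\mc P$. Without it, $\mc P$ exists after replacing $P$ by the corresponding Picard stack, which is a $\mathbb G_m$-gerbe over $P$. There $\Nm(\mc P)$ has weight $n$, so the same formula defines $\Phi_n$ on finite flat sheaves of weight $-n$. This functor is again an equivalence, because both categories satisfy \'etale descent on $T$ and sections exist \'etale locally.

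For a pointed smooth projective scheme $Y$ with geometrically connected fibers over a connected Dedekind scheme $T$, the pointed torsors under finite flat $T$-group schemes form a cofiltered category. The limit of their structure groups is $\pi^N(Y/T,y)$ \cite{Ga, AEG}. The limit over the commutative ones is its abelianization \cite{An}.

\begin{corollary}\label{groups}
In the situation of Theorem \ref{main}, let $h\in H(T)$.
\begin{enumerate}
\item If $T$ is the spectrum of a field, then $\pi^?(X,x)_{\rm ab}\cong\pi^?(H,h)$ for $?=S,N,U,\et$.
\item If $T$ is a connected Dedekind scheme, then $\pi^N(X/T,x)_{\rm ab}\cong\pi^N(H/T,h)$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) By Lemma \ref{abelian} and Theorem \ref{main}, $\pi^S(H,h)$ is the automorphism group of a fiber functor on $\Rep(\pi^S(X,x)_{\rm ab})$. So it is an inner form of $\pi^S(X,x)_{\rm ab}$. An inner form of a commutative group scheme is canonically isomorphic to it. The other cases follow by passing to the largest profinite, unipotent and pro-\'etale quotients.

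(2) Let $K$ be the function field of $T$, and let $Q\to H$ be a pointed torsor under a finite flat group scheme $G$. By (1), $Q_K$ has a pointed reduction to a commutative subgroup of $G_K$. The closure $G'$ of this subgroup in $G$ is commutative, finite and flat. The reduction is a section over $H_K$ of the finite morphism $Q/G'\to H$, and it extends to $H$ because $H$ is normal. So $\pi^N(H/T,h)$ equals its abelianization.

For commutative $G$ with Cartier dual $G^D$, the pointed $G$-torsors on $Y=X$ or $Y=H$ are classified by $\Hom(G^D,\Pic^\tau_{Y/T})$ \cite[Proposition 6.2.1]{Ray}. The rank one case of Theorem \ref{main}, applied over all noetherian $T$-schemes, says that $\Nm:\Pic^\tau_{X/T}\to\Pic^\tau_{H/T}$ is an isomorphism. This proves (2).
\end{proof}

\section{Higher Homotopy Group Schemes}
We use the notation of \S3, and we point $H$ by a $k$-point $h$ with $\varphi(h)=nx$. Following the idea of \cite{DT}, we map the symmetric power to a free commutative group.

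\subsection{A free unipotent group scheme}
Let $U=\Spec(k\oplus I)$ be a pointed affine scheme, with $I$ the ideal of the base point. By \eqref{exp}, $\cO(S^n(U))=\bigoplus_{j\leq n}\TS^j(I)$. Adding the base point gives a map $S^n(U)\to S^{n+1}(U)$, which on functions is the projection killing $\TS^{n+1}(I)$. Put
$$\mc S(U)=\bigoplus_{j\geq0}\TS^j(I)\ \subset\ \prod_{j\geq0}\TS^j(I)=\varprojlim_n\cO(S^n(U)).$$
The product of elements of $\TS^a(I)$ and $\TS^{a'}(I)$ is a sum of tensors with at most $a+a'$ factors different from $1$. So $\mc S(U)$ is a subalgebra. The addition maps $S^a(U)\times S^{a'}(U)\to S^{a+a'}(U)$ induce on it the cocommutative coproduct
$$\TS^j(I)\longrightarrow\bigoplus_{a+a'=j}\TS^a(I)\otimes\TS^{a'}(I)$$
given by the natural inclusions. Thus $\mc S(U)$ is a bialgebra whose coalgebra is graded with $k$ in degree $0$. It follows that $\mc G(U)=\Spec\mc S(U)$ is a commutative unipotent group scheme \cite[\S8.3]{Wa}. It is functorial in $U$. It comes with natural maps $\iota_n:S^n(U)\to\mc G(U)$, which satisfy $\iota_n(z_1+\cdots+z_n)=\sum\iota_1(z_j)$.

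\begin{lemma}\label{free}
Let $N$ be a commutative unipotent group scheme. Composition with $\iota_1$ identifies $\Hom(\mc G(U),N)$ with the group of pointed morphisms $U\to N$.
\end{lemma}

\begin{proof}
A homomorphism is determined by its composites with all the $\iota_n$, and these are determined by its composite with $\iota_1$. Conversely, a pointed morphism $v:U\to N$ gives compatible maps $S^n(U)\to N$, and so an algebra map $k[N]\to\prod_j\TS^j(I)$. The $j$-th component of the image of $g$ is obtained by applying $(v^*)^{\otimes j}$ to the $j$-fold reduced coproduct of $g$. It vanishes for $j\gg0$, because $N$ is unipotent. So the map lands in $\mc S(U)$. It respects coproducts, since the maps $S^n(U)\to N$ respect addition.
\end{proof}

Apply $\mc G$ to the \v Cech nerve $U_\bullet$ of \S\ref{cech}, and put $Z=|\mc G(U_\bullet)|$. This stack should be compared with the unipotent homology of \cite{MMY}.

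\begin{proposition}\label{target}
The stack $Z$ is affine and connected, and $R\Gamma(Z,\cO)=\bigoplus_{j\geq0}\TS^jI^\bullet$. Moreover $\pi_2(Z)=\mathbf B_X$, and $\pi_i(Z)=0$ for $i\geq3$.
\end{proposition}

\begin{proof}
The formula for $R\Gamma(Z,\cO)$ holds by construction. The sheaves $\pi_i(Z)$ are the homology sheaves of the complex attached to $\mc G(U_\bullet)$, so they are commutative unipotent group schemes.

In characteristic $p$, the functor $\mathbb D(N)=\varinjlim_r\Hom(N,W_r)$ is an exact anti-equivalence from these group schemes to Dieudonn\'e modules on which Verschiebung is locally nilpotent \cite[V, \S1, 4.3]{DG}. By Lemma \ref{free}, $\Hom(\mc G(U_\bullet),W_r)$ is the kernel of the split surjection from the \v Cech cosimplicial group of $W_r\cO_X$ to the constant one $W_r(k)$. Hence $\pi_0(Z)=0$, and
$$\mathbb D(\pi_i(Z))=\varinjlim_rH^i(X,W_r\cO_X)\qquad\text{for } i\geq1.$$
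In characteristic $0$ the same argument applies to $\Hom(-,\mathbb G_a)$, which is an anti-equivalence onto $k$-vector spaces. This gives the homotopy groups, and $Z$ is affine by (A3).
\end{proof}

We can now justify the description of $\mathbf B_X$ by the formal Brauer group. Let $R$ be a finite local $k$-algebra. The group-like elements of $\mc S(U)\otimes R$ are the sums $\sum_jg^{\otimes j}$ with $g\in I\otimes\m_R$, and $\iota_1^*$ sends such a sum to $1+g$. So the $R$-points of the Cartier dual of $\mc G(U_\bullet)$ form the complex $1+I^\bullet\otimes\m_R$. Its second cohomology is $H^2(X,1+\cO_X\otimes\m_R)=\widehat{\rm Br}_X(R)$. If this functor is pro-representable, it is also the second cohomology in the category of formal groups, and hence it is the Cartier dual of $\mathbf B_X$.

\subsection{The comparison morphism}
Let $?=S,N,U$. By Corollary \ref{groups}, $\pi^?(H,h)$ is commutative. So it is the product of a diagonalizable group scheme and a unipotent group scheme $N$ \cite[\S9.5]{Wa}. By Proposition \ref{field}, its characters correspond to the line bundles $\Nm(L)$ with $L\in\Lambda^?$. Let $H'=H^?/N$, where $H^?$ is the universal torsor. Then $H'$ is the spectrum over $H$ of $\bigoplus_{L\in\Lambda^?}\Nm(L)$, and Lemma \ref{torsor} gives
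\begin{equation}\label{reduce}
\pi_i^?(H,h)=\pi_i(\UU(H'))\qquad\text{for } i\geq2.
\end{equation}
The pointed maps $H\to S^n(X)\leftarrow|S^n(U_\bullet)|$ are bijective on $H^*(-,\cO)$, by Proposition \ref{rational} and the proof of Proposition \ref{kunneth}. So they become equivalences after applying $\UU$. Since $Z$ is affine, $\iota_n$ induces a pointed morphism
$$f:\UU(H')\longrightarrow\UU(H)\simeq\UU(|S^n(U_\bullet)|)\longrightarrow Z.$$

\begin{proposition}\label{cone}
The least degree in which the cone of $f^*:R\Gamma(Z,\cO)\to R\Gamma(H',\cO)$ has cohomology is $c^?$.
\end{proposition}

\begin{proof}
By Propositions \ref{kunneth} and \ref{target}, $f^*$ is the projection of $\bigoplus_{j\geq0}\TS^jI^\bullet$ onto $\bigoplus_{j\leq n}\TS^jI^\bullet=R\Gamma(H,\cO_H)$, followed by the inclusion of the summand $L=\cO_X$. Its cone is therefore
$$\Big(\bigoplus_{j>n}\TS^jI^\bullet\Big)[1]\ \oplus\bigoplus_{L\in\Lambda^?,\ L\neq\cO_X}\TS^nC^\bullet(L).$$
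Let $C^\bullet$ be as in Lemma \ref{decalage}, and put $e=\dim H^1(C^\bullet)$. By that lemma, the cohomology of $\TS^jC^\bullet$ begins in degree $j$ if $e\geq j$. If $e<j$, it begins in degree $2j-e$ when $H^2(C^\bullet)\neq0$, and it vanishes when $H^2(C^\bullet)=0$. This first degree does not decrease as $j$ grows.

For the first summand we take $j=n+1$ and $e=q_{\cO_X}$. After the shift, its cohomology begins in degree $c_{\cO_X}$. For $L\neq\cO_X$ we have $H^0(X,L)=0$, so Lemma \ref{decalage} applies to $C^\bullet(L)$, with $j=n$ and $e=q_L-1$. The cohomology of this summand thus begins in degree $c_L$.
\end{proof}

\begin{theorem}\label{main-higher}
Let $X$ be a smooth projective surface over an algebraically closed field. Let $n\geq2$ and $?=S,N,U$.
\begin{enumerate}
\item There is a faithfully flat homomorphism $\pi_2^?(\Hilb^n_X,h)\to\mathbf B_X$. It is an isomorphism if and only if $c^?>2$.
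\item We have $\pi_i^?(\Hilb^n_X,h)=0$ for $2<i<c^?$. If $2<c^?<\infty$, then $\pi_i^?(\Hilb^n_X,h)\neq0$ for $i=c^?$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mathfrak F$ be the fiber of $f$. By Lemma \ref{whitehead} and Proposition \ref{cone}, $\mathfrak F$ is connected and its homotopy begins exactly in degree $c^?\geq2$. By \eqref{reduce} and Proposition \ref{target}, the long exact homotopy sequence gives an exact sequence
$$0\longrightarrow\pi_2(\mathfrak F)\longrightarrow\pi_2^?(H,h)\longrightarrow\mathbf B_X\longrightarrow0$$
and isomorphisms $\pi_i(\mathfrak F)\cong\pi_i^?(H,h)$ for $i\geq3$. Both assertions follow.
\end{proof}

For example, $c^S=2n+1$ for a K3 surface, and $c^S=2n-1$ for an abelian surface. If $X=C\times\mathbb P^1$ with $C$ of genus $g$, then $q_L=g$ and $H^2(X,L)=0$ for all $L\in P(k)$. So $c^?=n$ if $g>n$, and $c^?=\infty$ if $g\leq n$. In particular, $i<n$ is the largest range that is valid for all surfaces. For $i=1$ this is the hypothesis $n\geq2$ of Corollary \ref{groups}.

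\end{document}
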